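# The smallest subspace null designs: minimum support, uniqueness, and a gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a nonzero null $t$-design on the $k$-subspaces of $\mathbb F_q^v$ has at least $\prod_{i=0}^t(1+q^i)$ distinct blocks, as Cho conjectured in 1998. For $t\ge1$, equality holds only for multiples of the signed family of generators of a cone over a hyperbolic quadric. This proves Krotov's conjecture that minimum subspace trades are unique. Every other null design has a support that is larger by a factor independent of $t$, $k$ and $v$. The results hold for coefficients in any abelian group without $p$-torsion, where $p$ is the characteristic of $\mathbb F_q$, and follow from a purely combinatorial theorem.

## 1. Introduction

Let $V$ be a $v$-dimensional space over $\mathbb F_q$, a field of characteristic $p$, and let $G$ be an abelian group. A $G$-valued function $f$ on the $k$-subspaces of $V$ is a *null design of strength $t$* if
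$$\sum_{Y\supseteq X}f(Y)=0\qquad\text{for every subspace $X$ with }\dim X\le t. \tag{1}$$
Its *blocks* are the members of its support. If $G$ is torsion-free and $t\le k$, it suffices to require (1) for $\dim X=t$. Indeed, summing these equations over the $t$-spaces containing a smaller space gives a nonzero integer multiple of the equation for that space.

A subspace bitrade of type $T_q(t,k,v)$ is the same thing as a nonzero integer-valued null design $f$ of strength $t$. Its *cardinality* is $\sum_Y|f(Y)|$. Put
$$N_t=\prod_{i=0}^t(1+q^i)=\sum_{j=0}^{t+1}q^{\binom j2}{t+1\brack j}_q,\qquad N_{-1}=1. \tag{2}$$

The basic example is as follows. Let $1\le r\le k$, and let $B\subseteq V$ have dimension $k+r$, with coordinates $x_1,\dots,x_r,y_1,\dots,y_r,z_1,\dots,z_{k-r}$. The $k$-subspaces of $B$ on which
$$Q=x_1y_1+\dots+x_ry_r$$
vanishes form a *hyperbolic family of index $r$*. This family has $N_{r-1}$ members, which fall into two natural classes. Giving the classes the values $1$ and $-1$ yields a null design of strength $r-1$, which we call a *hyperbolic design of index $r$*. The construction is due to James [8] for $k=r$; see [4, 11] for general $k$.

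### Previous results

Assume $0\le t<k<v-t$, the range in which nonzero real null designs exist.

* For $k=t+1$, Cho proved that a nonzero real null design has at least $N_t$ blocks [5] and classified the extremal designs [4]; see also [13]. Cho conjectured in [4] that the bound holds for all $k$. The analogous bound $2^{t+1}$ for sets is due to Frankl and Pach [6] and Hwang [7].
* Krotov [11, Theorem 1] proved for all $k$ that $\sum_Y|f(Y)|\ge N_t$ for nonzero integer-valued $f$. This counts blocks with multiplicity, so it gives Cho's conjecture for $\{0,\pm1\}$-valued designs. For $t=1$ he also settled Cho's conjecture and proved that the minimum bitrade is unique. He conjectured uniqueness for larger $t$ [11, Section 4]. Cho's conjecture is stated as open again in [12].
* Later work treats coefficients of characteristic $p$ (Krotov [12]) and, for $k=t+1$, of characteristic dividing $q+1$ (Tessler and Tzalik [15]). The minima there are different; see Section 6.

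To my knowledge, both conjectures have remained open for $t\ge2$ and general $k\ge t+2$.

### New results

**Theorem A.** *Let $0\le t<k<v-t$, let $G$ be an abelian group with no element of order $p$, and let $f\ne0$ be a $G$-valued null design of strength $t$ on the $k$-subspaces of $V$.*

1. *The design $f$ has at least $N_t$ blocks, and they cover at least $q^{k+t}+q^k-q^{k-1}$ vectors.*
2. *For $t\ge1$, equality holds in either bound if and only if $f=g\chi$, where $0\ne g\in G$ and $\chi$ is a hyperbolic design of index $t+1$.*
3. *For $t\ge1$, every other $f$ has at least $(1+q^{-30})N_t$ blocks.*

Part 1 proves Cho's conjecture. It contains the main theorem of [11], since $\sum|f(Y)|\ge|\operatorname{supp}f|$ for integer-valued $f$. Part 2 proves Krotov's conjecture: for $t\ge1$, the $T_q(t,k,v)$ bitrade of minimum cardinality is unique up to isomorphism. The point of part 3 is that the relative gap does not depend on $t,k,v$. The exponent $30$ has not been optimized.

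The proof uses only one property of the support. Call a nonempty set $S$ of $k$-subspaces of $V$ *$t$-redundant* if there are no subspaces $A,L$ with $\dim A+\operatorname{codim}L\le t$ such that exactly one $Y\in S$ satisfies $A\subseteq Y\subseteq L$.

**Theorem B.** *Let $S$ be a $t$-redundant family of $k$-subspaces, and let $U$ be the union of its members.*

1. *$|S|\ge N_t$ and $|U|\ge q^{k+t}+q^k-q^{k-1}$.*
2. *For $t\ge1$, equality holds in either bound if and only if $S$ is hyperbolic of index $t+1$.*
3. *For $t\ge1$, if $|S|>N_t$, then $|S|\ge(1+q^{-30})N_t$.*

The lower bound is proved by induction on $t$. Krotov [11] asked for such a proof, in analogy with Hwang's proof for sets [7]. The main new tool is the identity (4) below, which counts vectors and hyperplanes together.

## 2. Preliminaries

For a family $S$, a vector $u$ and a subspace $L$, write
$$S_u=\{Y\in S:u\in Y\},\qquad S[L]=\{Y\in S:Y\subseteq L\}.$$
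The annihilator of $L$ in $V^*$ is denoted by $L^\circ$. A *point* is a $1$-dimensional subspace.

### Hyperbolic families

Let $S$ be the hyperbolic family of index $r$ defined by $(B,Q)$, and let $R=\{x=y=0\}$. The members of $S$ are the preimages of the generators of the hyperbolic quadric in $B/R$. We use three facts. The first is standard; see [3, §9.4] and [14, Chapter 11].

**(H1)** The family has $N_{r-1}$ members. They span $B$, and their union is the zero set of $Q$, which has $q^{k+r-1}+q^k-q^{k-1}$ vectors. Join two members if they meet in dimension $k-1$. The resulting graph is connected and bipartite, and its parts are the two classes. A totally singular subspace that contains $R$ and has dimension less than $k$ lies in equally many members of each class. If its dimension is $k-1$, it lies in exactly one of each.

**(H2)** If $Y\in S$ and $Y\subsetneq L\subseteq B$, then $S[L]$ is the hyperbolic family of index $\dim L-k$ defined by $(L,Q|_L)$. In particular, $Q|_L\ne0$.

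Indeed, by Witt's theorem we may assume $Y=\{x=0\}$. After a linear change of the $x_i$ and the contragredient change of the $y_i$, we have $L=\{x_{j+1}=\dots=x_r=0\}$.

**(H3)** A quadratic form on $B$ that vanishes on every member of $S$ is a scalar multiple of $Q$.

Such a form vanishes on $\{x=0\}$ and on $\{y=0\}$, so it equals $\sum a_{ij}x_iy_j$. Let $i\ne j$. Evaluating at $x_i=y_j=1$, with the other coordinates zero, gives $a_{ij}=0$. Evaluating at $x_i=y_i=x_j=1$, $y_j=-1$ then gives $a_{ii}=a_{jj}$.

### Redundant families

**Lemma 1.** *Let $S$ be $t$-redundant.*

*(a) If $\dim A+\operatorname{codim}L=s\le t$, then $\{Y\in S:A\subseteq Y\subseteq L\}$ is empty or $(t-s)$-redundant, whether the ambient space is taken to be $V$ or $L$.*

*(b) The family $S^\circ=\{Y^\circ:Y\in S\}$ is $t$-redundant in $V^*$.*

*Proof.* Imposing the further condition $A'\subseteq Y\subseteq L'$ in (a) amounts to imposing $A+A'\subseteq Y\subseteq L\cap L'$ on $S$. For (b), note that $A\subseteq Y\subseteq L$ is equivalent to $L^\circ\subseteq Y^\circ\subseteq A^\circ$. ∎

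The next lemma is the usual passage to residual designs (compare [10]).

**Lemma 2.** *Under the hypotheses of Theorem A, the support of $f$ is $t$-redundant.*

*Proof.* Suppose $t\ge1$, and let $H=\ker\varphi$ be a hyperplane. We claim that the function equal to $f$ on the subspaces of $H$, and to zero elsewhere, has strength $t-1$. Let $\dim X\le t-1$. A $k$-space not contained in $H$ has exactly $q^{k-1}$ vectors with $\varphi(u)=1$. Hence
$$0=\sum_{\varphi(u)=1}\ \sum_{Y\supseteq X+\langle u\rangle}f(Y)=q^{k-1}\sum_{Y\supseteq X,\ Y\not\subseteq H}f(Y).$$
Since $G$ has no $p$-torsion, the last sum is zero. Subtracting it from (1) proves the claim.

Iterating, we get $\sum_{A\subseteq Y\subseteq L}f(Y)=0$ whenever $\dim A+\operatorname{codim}L\le t$. For $t=0$ this is just (1). Such a sum cannot have exactly one nonzero term. ∎

**Theorem B implies Theorem A.** By Lemma 2, it remains only to determine the null designs $f$ of strength $t$ whose support is a hyperbolic family of index $t+1$. Let $Y,Y'$ be adjacent members, and let $X$ be a complement of $R$ in $Y\cap Y'$. Then $\dim X=t$, and by (H1) the only members containing $X$ are $Y$ and $Y'$. Thus $f(Y')=-f(Y)$, and connectedness gives $f=g\chi$. Conversely, $g\chi$ satisfies (1) by (H1). ∎

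## 3. The lower bounds

Let $S$ be $t$-redundant. The notation introduced here is used in the rest of the paper.

Fix $Y_0\in S$. Choose a subspace $K$ that is maximal subject to $S[K]=\{Y_0\}$, and put $m=\operatorname{codim}K$. (A similar choice gives the Bose–Burton bound [2] for blocking sets.) Redundancy forces
$$m\ge t+1.$$

For a point $x$ of $V/K$, let $K_x$ be its preimage in $V$. By maximality of $K$, we can choose a member $Y_x\ne Y_0$ inside $K_x$. It is not contained in $K$, so $|Y_x\setminus K|=q^k-q^{k-1}$. The sets $Y_x\setminus K$ are pairwise disjoint. Their union $U_0$ therefore satisfies
$$U_0\subseteq U\setminus K,\qquad |U_0|=q^{k-1}(q^m-1). \tag{3}$$
Consequently $|U|\ge|Y_0|+|U_0|\ge q^k+q^{k-1}(q^{t+1}-1)$. This is the second bound in Theorem B(1).

Now let $Y$ be any $k$-space, and put $j=\dim (Y+K)/K$. Exactly $q^{m-j}-1$ nonzero functionals in $K^\circ$ vanish on $Y$, and exactly $q^k-q^{k-j}$ vectors of $Y$ lie outside $K$. The combination
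$$(q^{m-j}-1)+q^{m-k}(q^k-q^{k-j})=q^m-1$$
does not depend on $j$. Summing over $Y\in S$ gives
$$|S|=\frac1{q^m-1}\sum_{0\ne\varphi\in K^\circ}|S[\ker\varphi]|+\frac{q^{m-k}}{q^m-1}\sum_{u\in U\setminus K}|S_u|. \tag{4}$$

We prove $|S|\ge N_t$ by induction on $t$. For $t=0$, the definition gives $|S|\ge2=N_0$. Let $t\ge1$. All families on the right of (4) are nonempty, since $Y_0\in S[\ker\varphi]$ and $u\in U$. By Lemma 1 and induction, each has at least $N_{t-1}$ members. Using (3), we obtain
$$|S|\ge N_{t-1}\Bigl(1+q^{m-1}+q^{-k}\,|U\setminus(K\cup U_0)|\Bigr)\ge N_{t-1}(1+q^t)=N_t. \tag{5}$$
This proves Theorem B(1). ∎

## 4. The case of equality

Let $t\ge1$. Hyperbolic families of index $t+1$ attain both bounds by (H1). Conversely, by (3) and (5), equality in either bound forces $m=t+1$ and $U\setminus K=U_0$. Theorem B(2) therefore follows from the next proposition.

**Proposition 3.** *If $t\ge1$, $m=t+1$ and $U\setminus K=U_0$, then $S$ is hyperbolic of index $t+1$.*

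*Proof.* A vector space is spanned by the complement of any proper subspace. So every member $Y\ne Y_0$ is spanned by $Y\setminus K\subseteq U_0$. For the same reason,
$$Y\cap K_x\subseteq Y_x\qquad\text{whenever $Y\in S$ and $x\subseteq(Y+K)/K$.} \tag{6}$$
In particular, $S[K_x]=\{Y_0,Y_x\}$.

Put $W_x=Y_x\cap K$, a space of dimension $k-1$. Call a member $T$ *transversal* if $T+K=V$. Given such a member, put $R=T\cap K$ and write $T=R\oplus E$. Then $V=K\oplus E$, and we identify $E$ with $V/K$. By (6),
$$\dim R=k-t-1,\qquad R\subseteq W_x,\qquad Y_x=W_x\oplus x\quad\text{for every point $x$ of $E$.} \tag{7}$$

By induction on $t$ we prove the proposition together with the following statement.

> **(P)** A transversal member exists, and there is an injective linear map $\lambda:V/K\to Y_0^*$ such that $W_{\langle e\rangle}=\ker\lambda(e)$ for every $e\ne0$.

**(P) implies the proposition.** On $B=Y_0\oplus E$, define $Q(y+e)=\lambda(e)(y)$. Since $\lambda$ is injective, $(B,Q)$ defines a hyperbolic family of index $t+1$. By (7), $Y_0\cup U_0$ lies in the zero set of $Q$. Every member $Y\ne Y_0$ is spanned by vectors of $U_0$, so $Y\subseteq B$ and $Y\cap K\subseteq B\cap K=Y_0$. Hence $Y\subseteq Y_0\cup U_0$. Thus $S$ is contained in the hyperbolic family, and $|S|\ge N_t$ gives equality.

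**Proof of (P) for $t=1$.** Every member other than $Y_0$ and the $Y_x$ is transversal. By redundancy, each vector of $Y_x\setminus K$ lies in a second member, which must be transversal. Fix one transversal member, with $R$ and $E$ as in (7).

We first observe that
$$\text{a subspace $D\subseteq K$ containing every $W_x$ contains $Y_0$.} \tag{8}$$
Indeed, $D\oplus E$ contains $U_0$, and hence every member other than $Y_0$. These members cover $Y_0$ by redundancy, so $Y_0\subseteq(D\oplus E)\cap K=D$.

By (8), the $W_x$ are not all equal. Since $\dim R=k-2$, their intersection is $R$. By (6), every transversal member $T'$ then has $T'\cap K=R$. So $T'/R$ is the graph of a linear map $M:E\to K/R$, and (6) and (7) give
$$M(x)\subseteq W_x/R\qquad\text{for every point $x$ of $E$.}$$
For each $x$, one of these maps, say $M_x$, is nonzero on $x$. To see this, take a transversal member through $e+w$, where $0\ne e\in x$ and $w\in W_x\setminus R$.

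Choose $x,y$ with $W_x\ne W_y$, and suppose that both $M_x$ and $M_y$ have rank one. As $E$ has at least three points, some point $z$ lies in neither kernel. Then
$$W_x/R=\operatorname{im}M_x=W_z/R=\operatorname{im}M_y=W_y/R,$$
a contradiction. So one of the maps $M$ is injective, and for this map $W_x/R=M(x)$ for all $x$.

The preimage of $M(E)$ in $K$ has dimension $k$, so it equals $Y_0$ by (8). Now $\lambda(e)(y)=\det(Me,\,y+R)$, computed in any basis of the plane $Y_0/R$, satisfies (P).

**Proof of (P) for $t\ge2$.** Let $K\subseteq L\subsetneq V$ and $j=\dim L/K$. If $j\ge2$, then $S[L]$ is $(j-1)$-redundant in $L$. It satisfies the hypotheses of the proposition with the same $Y_0$, $K$ and $Y_x$. By induction, $|S[L]|=N_{j-1}$. This formula also holds for $j=0$ and $j=1$.

Let $a(L)$ be the number of members $Y$ with $Y+K=L$. Then
$$\sum_{K\subseteq L'\subseteq L}a(L')=N_{j-1}.$$
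By (2) and induction on $j$, we get $a(L)=q^{\binom j2}$ for $j\le t$. The number of non-transversal members is therefore $N_t-q^{\binom{t+1}2}$, which is less than $|S|$. So a transversal member exists. Take $R$ as in (7).

Apply (P) with $t=1$ to each $S[L]$ with $\dim L/K=2$. It shows that every $W_x$ is a hyperplane of $Y_0$; by (7), this hyperplane contains $R$. It also shows that the map
$$\mathbb P(V/K)\longrightarrow\mathbb P\bigl((Y_0/R)^*\bigr),\qquad x\longmapsto W_x/R,$$
takes each line onto a line by a projectivity. The map is thus injective. Both projective spaces have dimension $t\ge2$, so it is a collineation. By the fundamental theorem of projective geometry, it is induced by a semilinear bijection. The associated field automorphism is trivial, because the restriction to a line is a projectivity. This gives $\lambda$. ∎

## 5. The gap

We now prove Theorem B(3). The plan is that either few hyperplane sections are extremal and induction applies, or many are and their equations can be glued together. This plan is modelled on the analysis of Reed–Muller testing in [1].

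We use a consequence of the minimum distance formula for generalized Reed–Muller codes [9]:

**(RM)** A polynomial of degree at most $d$ that does not vanish everywhere on $\mathbb F_q^n$ is nonzero on a proportion at least $2^{-d}$ of that space.

**Lemma 4.** *If $t\ge1$ and $S$ is $t$-redundant with $|S|>N_t$, then $|S|\ge(1+q^{-2t-3})N_t$.*

*Proof.* Since $N_t\le q^{t+1}N_{t-1}$, it suffices to show that $|S|\ge N_t+q^{-t-2}N_{t-1}$. For $m\ge t+2$, this is immediate from (5).

Let $m=t+1$. By Proposition 3, some member $Y$ contains a vector $u\notin K\cup U_0$. Let $x=\langle u+K\rangle$ and $D=Y\cap K_x$, so that $\dim D\ge k-t$. Take two linear forms on $D$ that are nonzero at $u$ and vanish on $D\cap K$ and $D\cap Y_x$ respectively. By (RM) applied to their product, at least $|D|/4\ge q^{k-t-2}$ vectors of $D$ lie outside $K\cup Y_x$. They all lie in $U\setminus(K\cup U_0)$, and (5) finishes the proof. ∎

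**Lemma 5.** *Let $S$ be $t$-redundant with $t\ge3$. Let $Q$ be a quadratic form on a subspace $C\subseteq V$, with zero set $Z\subseteq C$. If $U\not\subseteq Z$, then $|U\setminus Z|\ge q^{k+t-6}$.*

*Proof.* Fix $u\in U\setminus Z$ and $Y\in S_u$. Let $L\supseteq Y$ be any subspace of codimension $t-3$ in $V$. The family $T=S_u[L]$ contains $Y$ and is $2$-redundant.

Some $Y'\in T$ has $\dim(Y\cap Y')\le k-2$. Suppose not, and take $Y''\in T\setminus\{Y\}$ and $w\in Y''\setminus Y$. Every member of $T$ through $w$ then lies in the $(k+1)$-space $Y+\langle w\rangle$. Choose a hyperplane $H$ meeting this space in $Y''$. Then $Y''$ is the only member of $T$ between $\langle w\rangle$ and $H$, contradicting redundancy.

There is a nonzero linear or quadratic form $F$ on $Y'$ that vanishes on $Y'\cap Z$. If $Y'\not\subseteq C$, take a linear form vanishing on $Y'\cap C$. Otherwise take $Q|_{Y'}$, which is nonzero at $u$.

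By (RM), $F$ is nonzero on at least $q^k/4$ vectors, while $Y\cap Y'$ has fewer than $q^k/4$ nonzero vectors. So $F$ is nonzero somewhere outside $Y\cap Y'$. Hence there is a linear form $\ell$ vanishing on $Y\cap Y'$ such that $F\ell$ does not vanish everywhere on $Y'$. By (RM) again, $L$ contains at least $q^k/8$ vectors of $U\setminus(Z\cup Y)$.

Now choose $L$ uniformly at random. A given vector outside $Y$ lies in $L$ with probability at most $q^{3-t}$. Hence $|U\setminus Z|\ge q^{k+t-3}/8\ge q^{k+t-6}$. ∎

**Proof of Theorem B(3).** Lemma 4 covers $t\le13$. For $t\ge13$, put
$$\varepsilon_t=q^{-30}(1+q^{13-t}).$$
We show by induction on $t$, for all $k$ and $v$, that $|S|>N_t$ implies $|S|\ge(1+\varepsilon_t)N_t$. The case $t=13$ follows from Lemma 4, since $\varepsilon_{13}\le q^{-29}$.

Let $t\ge14$. With $a=q^{13-t}\le1/q$, we have $(1-a/q)(1+qa)\ge1+a$. This says that
$$(1-q^{12-t})\,\varepsilon_{t-1}\ge\varepsilon_t. \tag{9}$$
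Suppose, for a contradiction, that $N_t<|S|<(1+\varepsilon_t)N_t$. Call a vector $u$ *good* if $|S_u|=N_{t-1}$, and call a functional $\varphi$ *good* if $|S[\ker\varphi]|=N_{t-1}$. By Theorem B(2), the corresponding subfamilies are hyperbolic of index $t$.

**Step 1: there are many good vectors and functionals.** Let $h$ be the proportion of good vectors in $U_0$. By induction, the other vectors of $U_0$ have $|S_u|\ge(1+\varepsilon_{t-1})N_{t-1}$. So (3) and (4) give
$$|S|\ge N_t+q^tN_{t-1}(1-h)\varepsilon_{t-1}\ge N_t\bigl(1+(1-q^{-t})(1-h)\varepsilon_{t-1}\bigr).$$
If $h\le q^{11-t}$, then (9) gives $|S|\ge(1+\varepsilon_t)N_t$, contrary to assumption. Hence $h>q^{11-t}$. This has two consequences.

* (a) There are more than $q^k$ good vectors.
* (b) In some member of $S$, namely one of the $Y_x$, the proportion of good vectors exceeds $q^{11-t}(1-1/q)\ge q^{10-t}$.

The same argument applies to $S^\circ$. By (b) for $S^\circ$, there is a member $Y_1\in S$ such that the proportion of good functionals in $Y_1^\circ$ exceeds $q^{10-t}$.

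**Step 2: a common ambient space.** For a good $\varphi\in Y_1^\circ$, the family $S[\ker\varphi]$ spans a $(k+t)$-space $B$ with $Y_1\subseteq B\subseteq\ker\varphi$, and $S[B]=S[\ker\varphi]$. Let $\mathcal B$ be the set of these spaces. For $B\in\mathcal B$, let $Q_B$ be a form defining $S[B]$.

Each $B$ is annihilated by a proportion $q^{-t}$ of $Y_1^\circ$, so $|\mathcal B|>q^{10}$. Likewise, no $(k+t-1)$-space containing $Y_1$ lies in every $B\in\mathcal B$, since such a space is annihilated by a proportion of only $q^{1-t}$.

Let $B,B'\in\mathcal B$ be distinct, with $B'$ arising from $\varphi'$. The space $B\cap\ker\varphi'$ contains $Y_1$ and has dimension at least $k+t-1$. By (H1) and (H2), it is spanned by members of $S$. These members belong to $S[\ker\varphi']=S[B']$. Therefore $\dim(B\cap B')=k+t-1$.

A family of $n$-spaces meeting pairwise in dimension $n-1$ either has a common $(n-1)$-subspace or lies in an $(n+1)$-space. We have excluded the first alternative. So the elements of $\mathcal B$ are hyperplanes of a single space $C$ of dimension $k+t+1$.

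**Step 3: gluing the forms.** By (H2) and (H3), for $B,B'\in\mathcal B$,
$$Q_B|_L\text{ and }Q_{B'}|_L\text{ are nonzero and proportional whenever }Y_1\subsetneq L\subseteq B\cap B'. \tag{10}$$
Any three elements of $\mathcal B$ meet in dimension at least $k+t-2>k$, so (10) applies to their intersection.

As $|\mathcal B|>q+1$, we can choose $B_1,B_2,B_3\in\mathcal B$ and coordinates $\xi_1,\xi_2,\dots$ on $C$ with $B_i=\{\xi_i=0\}$. Scale the forms $Q_{B_i}$ to agree on $B_1\cap B_2\cap B_3$. By (10), they then agree on the pairwise intersections. Every quadratic monomial omits some $\xi_i$ with $i\le3$. Give it the coefficient it has in $Q_{B_i}$, which does not depend on the choice of $i$. This defines a form $Q$ on $C$ extending all three forms.

Let $\mathcal B'$ consist of those $B\in\mathcal B$ that contain none of the three spaces $B_i\cap B_j$. Then $|\mathcal B'|\ge|\mathcal B|-3q\ge q^9$.

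For $B\in\mathcal B'$, (10) gives $Q_B=c_iQ$ on $B\cap B_i$, with $c_i\ne0$. Restricting to $B\cap B_i\cap B_j$ shows that $c_1=c_2=c_3$. So $Q_B-c_1Q|_B$ vanishes on three distinct hyperplanes of $B$. A quadratic form vanishing on a hyperplane is divisible by its equation, so $Q_B=c_1Q|_B$.

Let $Z\subseteq C$ be the zero set of $Q$. We have shown that $Z\cap B\subseteq U$ for every $B\in\mathcal B'$. By (H2) with index $1$, every coset of $Y_1$ in such a $B$ contains at least $q^{k-1}$ vectors of $Z$.

For a uniformly random element of $C/Y_1$, the events of lying in $B/Y_1$, for $B\in\mathcal B'$, are pairwise independent and have probability $1/q$. By Chebyshev's inequality, the probability that none occurs is at most $(q-1)/|\mathcal B'|\le q^{-8}$. Since $|C/Y_1|=q^{t+1}$, it follows that
$$|U\cap Z|\ge(1-q^{-8})\,q^{k+t}. \tag{11}$$

**Step 4: every member lies in $Z$.** Otherwise, (11) and Lemma 5 give
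$$|U|\ge(1-q^{-8}+q^{-6})q^{k+t}\ge(1+q^{-7})q^{k+t}.$$
Since $q^k|S|=\sum_{u\in U}|S_u|\ge N_{t-1}|U|$, we get
$$|S|\ge(1+q^{-7})\,q^tN_{t-1}\ge(1+q^{-7})(1-q^{-t})N_t\ge(1+q^{-8})N_t.$$
This contradicts $|S|<(1+\varepsilon_t)N_t$. Hence $U\subseteq Z$.

**Step 5: $Q$ is hyperbolic.** Let $b$ be the polar bilinear form of $Q$. Its restriction to $B_1$ has rank $2t$, so its radical has dimension at most $k-t+1\le k$. By (a), some good vector $u$ lies outside the radical.

By Step 4, $Q(u)=0$ and all members of $S_u$ lie in the $(k+t)$-space $u^\perp\subseteq C$. As $S_u$ is hyperbolic of index $t$, it spans $u^\perp$. By (H3), $Q|_{u^\perp}$ is a scalar multiple of a form defining $S_u$.

Choose $w\in C$ with $b(u,w)=1$. Replacing $w$ by $w-Q(w)u$, we may assume $Q(w)=0$. Put $D=\langle u,w\rangle^\perp$. Then $C$ is the orthogonal direct sum of $\langle u,w\rangle$ and $D$, and $u^\perp=\langle u\rangle\oplus D$.

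The scalar above is nonzero, since otherwise $b$ would have rank $2$. As $u$ lies in the radical of $Q|_{u^\perp}$, the form $Q|_D$ equals $x_1y_1+\dots+x_ty_t$ in suitable coordinates. Adding the plane $\langle u,w\rangle$, we see that $(C,Q)$ defines a hyperbolic family of index $t+1$. This family contains $S$ by Step 4, so $|S|\le N_t$. This contradiction completes the proof. ∎

## 6. Remarks

**Inclusion matrices.** For $0\le t<k<v-t$, Theorem A says that any $N_t-1$ columns of the inclusion matrix of $t$-spaces versus $k$-spaces are linearly independent in characteristic zero. For $t\ge1$, the dependent sets of $N_t$ columns are exactly the hyperbolic families of index $t+1$.

**The hypotheses on the coefficients are needed.** Krotov [12] constructs $\mathbb Z/p$-valued null designs of strength $t$ with $q^{t+1}$ blocks, so $p$-torsion must be excluded. For groups with other torsion, (1) cannot in general be restricted to $\dim X=t$. In characteristic dividing $q+1$, the sum of all hyperplanes of a $(t+2)$-space satisfies (1) for $\dim X=t$ and has only $1+q+\dots+q^{t+1}$ blocks. Tessler and Tzalik [15] prove that this is optimal in their setting for $t\ge2$, and prove a gap theorem there. Both examples have fewer than $N_t$ blocks when $t\ge2$.

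**The second smallest support.** Theorem A(3) does not determine its exact size. The sum of two hyperbolic designs with disjoint supports shows that the factor $1+q^{-30}$ cannot be replaced by a number greater than $2$.
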